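\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Locally soluble products of groups of finite rank]{Locally soluble products of groups of finite rank\\ and surjective crossed homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ya. P. Sysak and J. S. Wilson says that a soluble group $G=AB$ has finite Pr\"ufer rank whenever its subgroups $A$ and $B$ do. We shall prove that this remains true, with the same bound on the rank, when $G$ is only locally soluble. The proof studies the surjective crossed homomorphisms which the factorization induces onto the normal sections of $G$.
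\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group. Recall that its \emph{(Pr\"ufer) rank} $\rk(G)$ is the least integer $r$ such that every finitely generated subgroup of $G$ can be generated by $r$ elements, and is infinite if there is no such integer. Recall also that $G$ is \emph{locally soluble} if its finitely generated subgroups are soluble.

Now, suppose that $G=AB$ is the product of two subgroups. A basic problem is to decide which finiteness conditions pass from $A$ and $B$ to $G$; see \cite{AFG} for an account of the subject. For soluble $G$, being polycyclic is such a condition, by J. C. Lennox and J. E. Roseblade \cite{LRo} and independently D. I. Zaitsev. So is having finite rank, by Ya. P. Sysak \cite{Sy} and J. S. Wilson \cite{Wi}. We shall use their theorem in the following quantitative form; see \cite[Chapter 4]{AFG}.

\begin{thm}[Soluble case]\label{soluble thm}
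There is a function $f$ such that $\rk(G)\leq f(r)$ for every soluble group $G=AB$ with $\rk(A),\rk(B)\leq r$.
\end{thm}

We fix such a function $f$ throughout. Theorem~\ref{soluble thm} leads to:

\begin{question}\label{Q}
Does a locally soluble product of two subgroups of finite rank have finite rank?
\end{question}

There is no direct reduction to Theorem~\ref{soluble thm}, because the finitely generated subgroups of $G$ need not inherit the factorization. B. Amberg and Sysak settled the corresponding question for minimax factors in \cite{AS1}, and they studied factors of finite rank in \cite{AS2}. To the best of our knowledge, an affirmative answer to Question~\ref{Q} has been known only under extra hypotheses, for example when $G$ is hyperabelian \cite{Sy}. We shall answer it in general.

\begin{thm}\label{main thm}
Let $G=AB$ be a locally soluble group with $\rk(A),\rk(B)\leq r$. Then, we have $\rk(G)\leq f(r)$.
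\end{thm}

By the construction recalled in Section~\ref{affine sec}, this yields:

\begin{cor}\label{cor}
Let a group $\Gamma$ of rank at most $r$ act on a group $N$ in such a way that $N\rtimes\Gamma$ is locally soluble. If there is a surjective crossed homomorphism $\Gamma\longrightarrow N$, then $\rk(N)\leq f(r)$.
\end{cor}

For a group $X$, our notation is as follows:
\begin{align*}
X',\ X^{(m)}&=\mbox{the first and the $m$th derived subgroups of $X$},\\
X^{(\omega)}&=\mbox{the intersection of the $X^{(m)}$ for $m\geq 0$},\\
\Sigma^X&=\mbox{the normal closure in $X$ of a subset $\Sigma$}.
\end{align*}
Theorem~\ref{main thm} is an immediate consequence of Theorems~\ref{residual thm} and~\ref{perfect thm} below, which deal with two separate difficulties.

\subsection{Soluble quotients}
Theorem~\ref{soluble thm} bounds the ranks of the soluble quotients of $G$. But a group which is residually of bounded rank may have infinite rank, as $\bZ\wr\bZ$ shows. In Section~\ref{residual sec}, we shall combine the factorization with a theorem of D. Segal \cite{Se} to prove:

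\begin{thm}\label{residual thm}
Let $G=AB$ be a locally soluble group with $\rk(A),\rk(B)\leq r$. Then, we have $\rk(G/G^{(\omega)})\leq f(r)$. Moreover, the group $G^{(\omega)}$ is perfect.
\end{thm}

\subsection{Perfect normal subgroups}
A non-trivial locally soluble group may be perfect, and it need not have any non-trivial abelian normal subgroup. In Section~\ref{perfect sec}, we shall prove:

\begin{thm}\label{perfect thm}
A locally soluble product of two subgroups of finite rank has no non-trivial perfect normal subgroup.
\end{thm}

The idea is to pass to a perfect section for which the kernel of the induced crossed homomorphism has the same torsion-free rank as its domain. Such crossed homomorphisms are very restricted; see Propositions~\ref{torsion prop} and~\ref{finite prop}.

\section{Locally soluble groups of finite rank}\label{rank sec}

Recall that a \emph{Chernikov group} is a finite extension of a direct product of finitely many quasicyclic groups. This direct product is its \emph{divisible part}. Chernikov $p$-groups are soluble. Besides Theorem~\ref{soluble thm}, we shall need the following known results.

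\begin{prop}\label{known}
The following statements hold.
\begin{enumerate}[(a)]
\item For each $s$, there exists $n(s)$ such that if $X$ is locally soluble of rank at most $s$, then $X^{(n(s))}$ is a direct product of Chernikov $p$-groups for distinct primes $p$.
\item Chief factors of locally soluble groups are abelian. Locally soluble linear groups are soluble, and irreducible ones are abelian-by-finite.
\item A locally finite $p$-group of finite rank is Chernikov. A finitely generated soluble group of finite rank is minimax, so only finitely many primes occur as orders of its elements.
\item If the center of $X$ has finite index $m$, then $X'$ is finite of exponent dividing $m$. If $X$ is perfect, then $X/Z(X)$ has trivial center.
\item For a subgroup $X$ of a locally nilpotent group, the set $\sqrt{X}$ of elements having a positive power in $X$ is a subgroup, and $(\sqrt{X})'\leq\sqrt{X'}$.
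\item A pro-$p$ group of finite rank is linear over $\bQ_p$.
\item A finitely generated soluble group which is residually (finite of rank at most $s$), for some fixed $s$, is virtually nilpotent-by-abelian.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite{Ro} for (a) to (d), with (a) being Lemma 10.39 there. See \cite[Section 2.3]{LR} for (e), \cite[Theorem 7.19]{DDMS} for (f), and \cite{Se} for (g).
\end{proof}

\begin{lem}\label{large p}
Let $S$ be a locally finite $p$-group of rank at most $s$, where $p>s+1$. Then, for each $k$, the elements of $S$ of order dividing $p^k$ generate a finite subgroup.
\end{lem}
\begin{proof}
The group $S$ is Chernikov, and it acts on its divisible part through a finite $p$-subgroup of $\GL_t(\bZ_p)$ for some $t\leq s$. This subgroup is trivial because $t<p-1$. Thus $S$ is center-by-finite and $S'$ is finite. The claim follows since an abelian group of finite rank and finite exponent is finite.
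\end{proof}

\begin{lem}\label{T lem}
Let $\Gamma$ be locally soluble of finite rank, and let $\pi$ be a finite set of primes. Then, there is a periodic normal $\pi'$-subgroup $T$ such that $\Gamma/T$ is soluble and $T$ is a directed union of finite normal subgroups of $\Gamma$. Moreover, the group $\Gamma$ is residually soluble.
\end{lem}
\begin{proof}
Put $s=\rk(\Gamma)$. Take $T$ to be the product of the $p$-components of $\Gamma^{(n(s))}$ with $p\notin\pi$ and $p>s+1$. Only finitely many components have been omitted, so $\Gamma/T$ is soluble. By Lemma~\ref{large p}, each finite subset of $T$ lies in a finite characteristic subgroup of $T$. Finally, any given non-trivial element of $\Gamma$ lies outside $T$ for a suitable choice of $\pi$.
\end{proof}

With $\Gamma$ and $T$ as in Lemma~\ref{T lem}, choose normal subgroups
\begin{equation}\label{series}
T=T_0\leq T_1\leq\cdots\leq T_t=\Gamma
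\end{equation}
with abelian factors. For a subgroup $S$ of $\Gamma$ and $1\leq i\leq t$, put
\[ S[i]=(S\cap T_i)T_{i-1}/T_{i-1}\quad\mbox{and}\quad h(S)=\sum_{i=1}^t\dim_\bQ(S[i]\otimes\bQ).\]
The integer $h(S)$ is the usual \emph{torsion-free rank} of $S$, and does not depend on the choices made. If $S_1\leq S_2$, then $h(S_1)\leq h(S_2)$. If in addition $|S_2:S_1|$ is finite, then
\begin{equation}\label{index}
|S_2:S_1|=|S_2\cap T:S_1\cap T|\cdot\prod_{i=1}^t|S_2[i]:S_1[i]|,
\end{equation}
where the first factor on the right is a $\pi'$-number.

\begin{definition}
A subgroup $H$ of a group $\Gamma$ is \emph{full} if every element of $\Gamma$ has a positive power in $H$.
\end{definition}

\begin{lem}\label{full lem}
Let $\Gamma$ be locally soluble of finite rank. A subgroup $H$ with $h(H)=h(\Gamma)$ is full.
\end{lem}
\begin{proof}
Let $1\leq i\leq t$ and $\gamma\in T_iH$. We first show that some positive power of $\gamma$ lies in $T_{i-1}H$. By hypothesis, the abelian group $E=\Gamma[i]/H[i]$ is periodic, and it has finite rank. The left cosets of $T_{i-1}H$ in $T_iH$ may be identified with $E$. Writing $\gamma=x\eta$ with $x\in T_i$ and $\eta\in H$, we see that $\gamma$ acts on them by
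\[ e\mapsto \overline{x}+\eta e\eta^{-1},\]
where $\overline{x}$ is the image of $x$ in $E$. If $m$ is the order of $\overline{x}$, then this permutation preserves the finite set $\{e\in E:me=0\}$. Hence, a positive power of $\gamma$ fixes $0$, as required.

It follows that every element of $\Gamma$ has a positive power in $TH$, and so in $FH$ for some finite normal subgroup $F$ of $\Gamma$. Since $|FH:H|$ is finite, a further power lies in $H$.
\end{proof}

\begin{lem}\label{normal lem}
Let $\Gamma\neq1$ be a locally soluble transitive permutation group of finite rank, in which a point stabilizer $H$ is full. Then, the group $\Gamma$ has a non-trivial finite normal $p$-subgroup for some prime $p$.
\end{lem}
\begin{proof}
Suppose not. Then, there is no non-trivial finite normal subgroup. So $\Gamma$ is soluble by Lemma~\ref{T lem}, and its abelian normal subgroups are torsion-free. Choose a non-trivial one, say $L$, of least rank. Then $\Gamma/C_\Gamma(L)$ acts faithfully and irreducibly on $L\otimes\bQ$, and so has an abelian normal subgroup of finite index. By Clifford's theorem, this subgroup embeds into a finite product of multiplicative groups of number fields. Each of these is the direct product of a finite group and a free abelian group. Since $\Gamma$ has finite rank, we deduce that $\Gamma/C_\Gamma(L)$ is finitely generated and abelian-by-finite.

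Because $H$ is full, it follows that $HC_\Gamma(L)$ has finite index in $\Gamma$. Hence, the subgroup $L\cap H$ has finitely many conjugates. The quotient of $L$ by each of them is periodic, so their intersection is non-trivial. This is a non-trivial normal subgroup of $\Gamma$ contained in $H$, which is impossible.
\end{proof}

\section{Surjective crossed homomorphisms}\label{crossed sec}

Let a group $\Gamma$ act on a group $N$ by automorphisms, written $x\mapsto{}^\gamma x$. A map $\delta:\Gamma\longrightarrow N$ is a \emph{crossed homomorphism} if
\[\delta(\gamma_1\gamma_2)=\delta(\gamma_1)\cdot{}^{\gamma_1}\delta(\gamma_2)\mbox{ for all }\gamma_1,\gamma_2\in\Gamma.\]
In this section, we assume that $\delta$ is surjective.

\subsection{The affine action}\label{affine sec}
The formula
\[\gamma*x=\delta(\gamma)\cdot{}^\gamma x\]
defines a transitive action of $\Gamma$ on the set $N$, which we call the \emph{affine action}. The stabilizer of $1$ is $\ker(\delta)=\delta^{-1}(1)$. Both $\delta$ and the given action by automorphisms factor through the permutation group induced by the affine action.

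Let $V\leq U$ be $\Gamma$-invariant normal subgroups of $N$. Then $\Gamma_U=\delta^{-1}(U)$ is a subgroup, and $\delta$ induces a surjective crossed homomorphism
\begin{equation}\label{section}
\Gamma_U\longrightarrow U/V\mbox{ with kernel $\Gamma_V$, whence }|\Gamma_U:\Gamma_V|=|U:V|.
\end{equation}
For finite groups and characteristic subgroups, this reduction is formulated in \cite[Lemma 4.1]{Ts}.

The elements $\delta(\gamma)\gamma$ form a subgroup of $N\rtimes\Gamma$ isomorphic to $\Gamma$, and $N\rtimes\Gamma$ is the product of this subgroup with $\Gamma$. This construction is standard in the theory of factorized groups; see \cite{AFG,Sy}. It deduces Corollary~\ref{cor} from Theorem~\ref{main thm}, and it also gives:

\begin{lem}\label{bound lem}
Suppose that $\rk(\Gamma)\leq s$. If both $N$ and the permutation group induced by the affine action are soluble, then $\rk(N)\leq f(s)$.
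\end{lem}
\begin{proof}
Replace $\Gamma$ by this permutation group, and apply Theorem~\ref{soluble thm} to $N\rtimes\Gamma$.
\end{proof}

\subsection{Crossed homomorphisms with full kernel}\label{full sec}
In this subsection, assume that $\Gamma$ and $N$ are locally soluble, that $\rk(\Gamma)\leq s$, and that $H=\ker(\delta)$ is full in $\Gamma$.

Let $P$ be a finite normal $p$-subgroup of $\Gamma$. For $u\in P$ and $x=\delta(\gamma)$, we have
\[x^{-1}(u*x)=\delta(\gamma)^{-1}\delta(u\gamma)={}^\gamma\delta(\gamma^{-1}u\gamma),\]
and therefore
\begin{equation}\label{key}
\{x^{-1}(u*x):u\in P\}={}^\gamma\delta(P)\quad\mbox{whenever }x=\delta(\gamma).
\end{equation}
This is a version of an observation going back to H. Wielandt \cite{Wie}: if $A_0$ and $B_0$ are normal in the respective factors of $G=AB$, then the subgroups $\langle A_0,B_0^g\rangle$ for $g\in G$ are all conjugate.

Let $\cQ$ be the set of normal subgroups $Q$ of $\Gamma$ containing $P$ for which
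\[{}^Q\delta(P)=\{{}^q\delta(u):q\in Q,\ u\in P\}\]
is finite, and write $Y_Q$ for the subgroup generated by this set. Plainly $P\in\cQ$. Also, the set $\cQ$ is closed under products. Indeed, for $Q_1,Q_2\in\cQ$, the set ${}^{Q_2}\delta(P)$ is a finite union of sets ${}^\gamma\delta(P)$, and each ${}^{Q_1}({}^\gamma\delta(P))={}^\gamma({}^{Q_1}\delta(P))$ is finite.

\begin{lem}\label{Y lem}
Let $Q\in\cQ$. Then, the following are true.
\begin{enumerate}[(a)]
\item If $\delta(\gamma)\in Y_Q$, then ${}^\gamma Y_Q=Y_Q$.
\item The group $Y_Q$ is finite, and $Y_P$ is a $p$-group.
\item We have $\rk(Y_Q)\leq f(s)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Y=Y_Q$. Since $Q$ is normal, for any $\gamma\in\Gamma$ we have
\begin{equation}\label{conj}
{}^\gamma Y=\langle{}^Q({}^\gamma\delta(P))\rangle.
\end{equation}
Taking $x=1$ in (\ref{key}), we see that $H$ preserves $\delta(P)$, and hence $Y$. Note also that the affine action of $P$ preserves $Y$, because $P\leq Q$ and $\delta(P)\subset Y$.

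Suppose that $\delta(\gamma)\in Y$. Then ${}^\gamma\delta(P)\subset Y$ by (\ref{key}), and so ${}^\gamma Y\leq Y$ by (\ref{conj}). Choosing $m\geq1$ with $\gamma^m\in H$, we obtain $Y={}^{\gamma^m}Y\leq{}^\gamma Y$. This proves (a).

The group $Y$ is finitely generated and so soluble. Since $Q$ permutes a finite generating set of $Y$, it acts on $Y$ through a finite soluble group $\overline{Q}$. Let $\sigma$ be the set of primes dividing $p|\overline{Q}|$, and let $Y_0$ be any characteristic subgroup of finite index in $Y$. Intersecting $Y/Y_0$ with a Hall $\sigma$-subgroup of $(Y/Y_0)\rtimes\overline{Q}$ containing $\overline{Q}$, we obtain a $Q$-invariant Hall $\sigma$-subgroup $S/Y_0$ of $Y/Y_0$.

The affine action of $P$ permutes the left cosets of $S$ in $Y$. Their number is prime to $p$, so some coset $xS$ is fixed. Write $x=\delta(\gamma)$. Then ${}^\gamma\delta(P)\subset S$ by (\ref{key}), and so (a) and (\ref{conj}) give
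\[Y={}^\gamma Y\leq S.\]
Thus, every finite quotient of $Y$ is a $\sigma$-group. On the other hand, an infinite finitely generated soluble group has a subgroup of finite index mapping onto $\bZ$, and so has finite quotients of order divisible by any given prime. Hence $Y$ is a finite $\sigma$-group. Since $\sigma=\{p\}$ when $Q=P$, this proves (b).

Finally, by (a), the set $\delta^{-1}(Y)$ is a subgroup of $\Gamma$ preserving $Y$, and $\delta$ maps it onto $Y$. So (c) follows from (b) and Lemma~\ref{bound lem}.
\end{proof}

\begin{prop}\label{torsion prop}
If $N\neq1$, then $N$ is not torsion-free.
\end{prop}
\begin{proof}
We may assume that the affine action is faithful. By Lemma~\ref{normal lem}, we may then take $P\neq1$. Being normal, it is not contained in the point stabilizer $H$. Hence $Y_P\neq 1$, and this group is finite by Lemma~\ref{Y lem} (b).
\end{proof}

\begin{prop}\label{finite prop}
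Suppose that every finite subgroup of $N$ is nilpotent. Let $P$ be a finite normal $p$-subgroup of $\Gamma$, where $p>f(s)+1$. Then, the set
\[\{x^{-1}(u*x):x\in N,\ u\in P\}\]
is finite.
\end{prop}
\begin{proof}
By Lemma~\ref{Y lem}, each $Y_Q$ is finite and is generated by elements of order dividing the $p$-power $|Y_P|$. Being nilpotent, it is a $p$-group. The directed union
\[Y=\bigcup_{Q\in\cQ}Y_Q\]
is thus a locally finite $p$-group of rank at most $f(s)$, generated by elements of bounded order. By Lemma~\ref{large p}, it is finite, so $Y=Y_Q$ for some $Q\in\cQ$. In view of (\ref{key}), it suffices to show that $Y$ is $\Gamma$-invariant.

Suppose not, and let $Q_1$ be the kernel of the action of $\Gamma$ on $\{{}^\gamma Y:\gamma\in\Gamma\}$. We have $Q\leq Q_1$ because $Q$ is normal and preserves $Y$. The stabilizer of $Y$ contains $H$ and so is full. By Lemma~\ref{normal lem}, the group $\Gamma/Q_1$ has a non-trivial finite normal subgroup $Q_2/Q_1$. Now ${}^{Q_2}\delta(P)$ lies in the union of finitely many of the finite groups ${}^\gamma Y$, whence $Q_2\in\cQ$. But then
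\[Y=Y_Q\leq Y_{Q_2}\leq Y,\]
and so the normal subgroup $Q_2$ preserves $Y$. This gives $Q_2\leq Q_1$, which is a contradiction.
\end{proof}

\subsection{The crossed homomorphism of a factorization}\label{factor sec}
Let $G=AB$ be locally soluble with $\rk(A),\rk(B)\leq r$. Note that these hypotheses pass to the quotients of $G$. Put
\begin{equation}\label{setup}
\Gamma=A\times B,\qquad {}^{(a,b)}x=axa^{-1},\qquad\delta(a,b)=ba^{-1}.
\end{equation}
Then $\Gamma$ is locally soluble of rank at most $2r$, and $\delta:\Gamma\longrightarrow G$ is a surjective crossed homomorphism. Every normal subgroup of $G$ is $\Gamma$-invariant, so (\ref{section}) applies to all normal sections of $G$.

\begin{lem}\label{section lem}
Let $V<U$ be normal subgroups of $G$, and put $M=U/V$.
\begin{enumerate}[(a)]
\item If $M$ is a chief factor of $G$, then it is a finite-dimensional vector space over a prime field, and $G/C_G(M)$ is soluble.
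\item If $M$ is torsion-free, then $h(\Gamma_V)<h(\Gamma_U)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the group $M$ is abelian and characteristically simple, so it is a vector space over a prime field. Apply Lemma~\ref{T lem} to $\Gamma_U$, with $\pi$ containing the characteristic if that is positive. In the affine action on $M$, a finite subgroup $F\leq T$ fixes the barycenter of any of its orbits. If $F$ is normal in $\Gamma_U$, then it fixes every point, by transitivity. Hence $T$ acts trivially, and $M$ has finite rank by Lemma~\ref{bound lem}. The group $G/C_G(M)$ is then linear, and so is soluble.

Statement (b) follows from Lemma~\ref{full lem} and Proposition~\ref{torsion prop}.
\end{proof}

\section{Applications: soluble quotients}\label{residual sec}

Let $G=AB$, $\Gamma$, and $\delta$ be as in Section~\ref{factor sec}.

\subsection{Residually soluble products}
We begin with a lemma.

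\begin{lem}\label{nilpotent lem}
Let $L$ be a locally nilpotent normal subgroup of $G$ such that $L/L'$ is periodic. Then $L$ is periodic.
\end{lem}
\begin{proof}
Suppose not. Then, there is a normal subgroup $V<L$ of $G$ with $L/V$ torsion-free, for example the torsion subgroup of $L$. Choose such a $V$ with $h(\Gamma_V)$ as large as possible. By Lemma~\ref{section lem} (b), it is maximal among such subgroups. Passing to $G/V$, we may assume that $V=1$.

Let $1\neq x\in L$ and $U=x^G$. We use the notation of Proposition~\ref{known} (e) inside $L$. The subgroup $\sqrt{U}$ is normal in $G$ and $L/\sqrt{U}$ is torsion-free, so $\sqrt{U}=L$. Hence $L'\leq\sqrt{U'}$, and since $L/L'$ is periodic, we have $x^k\in U'$ for some $k\geq1$.

This relation involves finitely many conjugates of $x$. Thus, there is a finitely generated subgroup $F$ of $G$ containing $x$ such that $x^k\in E'$, where $E=x^F$. The group $E$ is soluble and $E/E'$ is periodic, that is, $E\leq\sqrt{E'}$. By Proposition~\ref{known} (e) and induction, we get $E\leq\sqrt{E^{(m)}}$ for all $m$. So $E$ is periodic, contrary to $L$ being torsion-free.
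\end{proof}

\begin{proof}[Proof of Theorem~\ref{residual thm}: first statement]
We may assume that $G^{(\omega)}=1$. Put $s=f(r)$, $n=n(s)$, and $K=G^{(n)}$. For $m\geq n$, Theorem~\ref{soluble thm} and Proposition~\ref{known} (a) show that $K/G^{(m)}$ is a direct product of Chernikov $p$-groups, for distinct primes $p$, of rank at most $s$. Let $N_{p,m}/G^{(m)}$ be its $p'$-component. The $N_{p,m}$ decrease as $m$ increases. Putting $N_p=\bigcap_mN_{p,m}$, we have $\bigcap_pN_p=1$.

First, we show that $K/N_p$ is a Chernikov $p$-group of rank at most $s$. The rank of the divisible part of $K/N_{p,m}$ is non-decreasing in $m$ and bounded, so it is constant for $m\geq m_0$, say. Then $N_{p,m_0}/N_{p,m}$ is finite for all $m\geq m_0$. It follows that $N_{p,m_0}/N_p$ embeds into a pro-$p$ group of rank at most $s$, and so is soluble by Proposition~\ref{known} (b) and (f). Hence $K/N_p$ is soluble, and $G^{(m)}\leq N_p$ for some $m$. Since $K/N_p$ is residually a $p$-group, this gives $N_p=N_{p,m}$, as required.

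Next, we show that $K'$ is locally nilpotent. Let $F$ be a finitely generated subgroup of $K$. Its image $F_p$ in $K/N_p$ is a finite $p$-group of rank at most $s$, and $F$ embeds into the Cartesian product of the $F_p$. By Proposition~\ref{known} (g), there is a normal subgroup $F_0$ of finite index in $F$ with $F_0'$ nilpotent. If $p$ does not divide $|F:F_0|$, then $F_0$ maps onto $F_p$, so the class of $F_p'$ is at most that of $F_0'$. Only finitely many primes remain. Thus, the classes of all the $F_p'$ are bounded, and $F'$ is nilpotent. Every finite subset of $K'$ lies in some such $F'$, so the claim follows.

The groups $K/K'$ and $K'/K''$ are periodic. By Lemma~\ref{nilpotent lem} applied to $K'$, we deduce that $K$ is periodic. Therefore $K$ embeds into the restricted direct product of the $K/N_p$. In particular, it is the direct product of its primary components, which are Chernikov, and $\rk(G)\leq 2s$.

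Finally, let $F$ be any finitely generated subgroup of $G$. By Proposition~\ref{known} (c), the group $F\cap K$ is a $\pi$-group for some finite set $\pi$ of primes. So $F$ embeds into the quotient of $G$ by the $\pi'$-component of $K$. This quotient is soluble, and so has rank at most $s$. Hence $\rk(G)\leq s$.
\end{proof}

\subsection{The intersection of the derived series}
It remains to show that $G^{(\omega)}$ is perfect.

\begin{proof}[Proof of Theorem~\ref{residual thm}: second statement]
Suppose that $x\in G^{(\omega)}\setminus(G^{(\omega)})'$. Replace $G$ by its quotient by a normal subgroup which is maximal subject to containing $(G^{(\omega)})'$ but not $x$. Let $D$ be the image of the original $G^{(\omega)}$. Then $D$ is abelian, the group $G/D$ has finite rank by the first statement, and $M=x^G\leq D$ lies in every non-trivial normal subgroup of $G$. Also $G$ is not soluble, because $x\in G^{(m)}$ for all $m$.

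By Lemma~\ref{section lem} (a), the group $M$ is a vector space over a prime field, and $G/C_G(M)$ is soluble. Apply Lemma~\ref{T lem} to $G/D$, with $\pi$ containing the characteristic of $M$ if that is positive, and intersect the resulting subgroup with $C_G(M)/D$. We obtain a normal subgroup $S$ of $G$ such that
\[D\leq S\leq C_G(M)\mbox{ and }G/S\mbox{ is soluble}.\]
Moreover, the group $S$ is a directed union of normal subgroups $F\geq D$ of $G$ for which $m=|F:D|$ is finite and invertible on $M$.

Fix such an $F$. The norm map of $F/D$ on $D$ kills $[D,F]$, and it is the $m$th power map on $M$. So $M$ is not contained in the normal subgroup $[D,F]$, whence $[D,F]=1$. By Proposition~\ref{known} (d), the normal subgroup $F'$ now has exponent dividing $m$. It cannot contain $M$ either, so $F'=1$. Thus $S$ is abelian and $G$ is soluble, which is a contradiction.
\end{proof}

\section{Applications: perfect normal subgroups}\label{perfect sec}

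We keep the notation of Section~\ref{factor sec}. By a \emph{perfect section}, we shall mean a non-trivial perfect group $U/V$, where $V<U$ are normal subgroups of $G$. To prove Theorem~\ref{perfect thm}, it is enough to show that there is no perfect section.

\subsection{Choice of a perfect section}
We first show that perfect sections can always be subdivided.

\begin{lem}\label{split lem}
Let $U/V$ be a perfect section and let $k\geq1$. Then, there is a chain $V=W_0<W_1<\cdots<W_k=U$ in which each $W_j/W_{j-1}$ is a perfect section.
\end{lem}
\begin{proof}
It suffices to treat $k=2$, and we may assume that $V=1$. Quotients of $U$ are perfect. So if the claim fails, then no non-trivial proper subgroup of $U$ is both perfect and normal in $G$.

Let $\Sigma$ be a finite subset of $U$ with $N=\Sigma^G$ non-trivial. If $\Sigma\subset N'$, then $\Sigma^F$ is perfect for some finitely generated subgroup $F$ containing $\Sigma$, which is impossible since $F$ is soluble. Hence $N$ is not perfect, and $N<U$. The join of all perfect subgroups of $N$ is perfect and normal in $G$, so it is trivial.

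Now, consider the subgroup
\[X=AN\cap BN=(A\cap BN)(B\cap AN).\]
The group $X/N$ has finite rank and so is residually soluble. Thus $X^{(\omega)}\leq N$. By Theorem~\ref{residual thm}, the group $X^{(\omega)}$ is perfect, hence trivial, and $\rk(X)\leq f(r)$. Since $\Sigma\subset X$ was arbitrary, we get $\rk(U)\leq f(r)$. But then $U$ is residually soluble by Lemma~\ref{T lem}, contrary to its being perfect and non-trivial.
\end{proof}

\begin{lem}\label{choice lem}
Suppose that a perfect section exists, and let $\pi$ be a finite set of primes. Then, there is a perfect section $R=U/V$ such that:
\begin{enumerate}[(a)]
\item the subgroup $\Gamma_V$ is full in $\Gamma_U$;
\item the center of $R$ is trivial;
\item every finite subgroup of $R$ is a nilpotent $\pi'$-group.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $T$ as in Lemma~\ref{T lem} for $\Gamma$ and $\pi$, and fix a series (\ref{series}). Applying Lemma~\ref{split lem} with $k>h(\Gamma)$, we find a perfect section $U^*/V^*$ with $h(\Gamma_{U^*})=h(\Gamma_{V^*})$. For a normal subgroup $W$ of $G$ with $V^*\leq W\leq U^*$, the abelian group
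\[\bigoplus_{i=1}^t\Gamma_W[i]/\Gamma_{V^*}[i]\]
is then periodic of finite rank. Write $E(W)$ for its $\pi$-component. These are subgroups of the abelian Chernikov group $E(U^*)$, and they increase with $W$.

In any chain of subgroups of $E(U^*)$, the number of steps of infinite index is at most the number of quasicyclic factors of $E(U^*)$. Hence, by Lemma~\ref{split lem}, there is a perfect section $W_2/W_1$ within $U^*/V^*$ for which $|E(W_2):E(W_1)|$ is finite. Subdividing once more, we find a perfect section $U/V$ within it such that
\[h(\Gamma_U)=h(\Gamma_V)\mbox{ and }E(U)=E(V).\]
These equalities persist if $V$ is replaced by the preimage of the center of $U/V$. After this replacement, statement (b) holds by Proposition~\ref{known} (d), and (a) holds by Lemma~\ref{full lem}.

Let $M=U_2/U_1$ be a chief factor of $G$ with $V\leq U_1<U_2\leq U$ which is not torsion-free. By Lemma~\ref{section lem} (a), it is finite, and the perfect group $R$ centralizes it. Moreover, we have $|M|=|\Gamma_{U_2}:\Gamma_{U_1}|$ by (\ref{section}). Since $E(U_1)=E(U_2)$, this is a $\pi'$-number by (\ref{index}).

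Finally, let $F$ be a finite subgroup of $R$. A maximal chain of normal subgroups of $G$ between $V$ and $U$ induces a finite normal series of $F$. Each non-trivial factor of this series embeds, compatibly with conjugation by $F$, into a chief factor $M$ as above. So the series is central and its factors are $\pi'$-groups. This proves (c).
\end{proof}

\subsection{Elimination of perfect sections}
We now apply Proposition~\ref{finite prop} twice, exchanging the roles of $A$ and $B$.

\begin{proof}[Proof of Theorem~\ref{perfect thm}]
Suppose that a perfect section exists. Let $\pi$ be the set of primes not exceeding $f(2r)+1$, and take $R=U/V$ as in Lemma~\ref{choice lem}. Note that $R$ has no proper subgroup of finite index, since its finite quotients are both perfect and soluble.

For $\gamma=(a,b)\in\Gamma_U$, let $\alpha_\gamma$ and $\beta_\gamma$ be the automorphisms of $R$ induced by conjugation by $a$ and $b$, respectively. The maps
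\[\delta_1(\gamma)=ba^{-1}V\quad\mbox{and}\quad\delta_2(\gamma)=ab^{-1}V=\delta_1(\gamma)^{-1}\]
are surjective crossed homomorphisms $\Gamma_U\longrightarrow R$ with respect to $\alpha$ and $\beta$, respectively, and both have kernel $\Gamma_V$. Their affine actions
\[\gamma*_1x=bxa^{-1}\quad\mbox{and}\quad\gamma*_2x=axb^{-1}\]
correspond under $x\mapsto x^{-1}$, and so they have the same kernel. Let $\Lambda$ be the quotient of $\Gamma_U$ by this kernel. Then $\alpha,\beta,\delta_1,\delta_2$ are all defined on $\Lambda$, and the hypotheses of Section~\ref{full sec} hold for both $\delta_1$ and $\delta_2$, with $s=2r$.

By Lemma~\ref{normal lem}, the group $\Lambda$ has a non-trivial finite normal $p$-subgroup $P$. Since $\Lambda$ acts faithfully and transitively, there exists $u\in P$ with $\delta_1(u)\neq1$. This element has $p$-power order by Lemma~\ref{Y lem} (b), so $p>f(2r)+1$ by Lemma~\ref{choice lem} (c). Proposition~\ref{finite prop} therefore applies to both $\delta_1$ and $\delta_2$. It shows that
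\[x^{-1}(u*_1x)=x^{-1}\beta_u(x)\,\delta_1(u)\quad\mbox{and}\quad x^{-1}(u*_2x)=x^{-1}\alpha_u(x)\,\delta_2(u)\]
take only finitely many values as $x$ ranges over $R$. Hence, the fixed point subgroups of $\beta_u$ and $\alpha_u$ have finite index in $R$, and so both automorphisms are trivial. But $\beta_u\alpha_u^{-1}$ is conjugation by $\delta_1(u)$. Thus $\delta_1(u)$ is a non-trivial central element of $R$, which contradicts Lemma~\ref{choice lem} (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
The normal subgroup $G^{(\omega)}$ is perfect by Theorem~\ref{residual thm}, and so is trivial by Theorem~\ref{perfect thm}. The first statement of Theorem~\ref{residual thm} now gives $\rk(G)\leq f(r)$.
\end{proof}

\end{document}
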